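\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dc}{d_{\mathrm{c}}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dist}{dist}
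\DeclareMathOperator{\diag}{diag}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\begin{document}
\title[De Jong theorems for convex sets]{De Jong theorems for convex sets\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Berry--Esseen bound over all convex sets for vectors of degenerate, not necessarily symmetric $U$-statistics with finite fourth moments. The bound has the optimal order in the fourth cumulant and in the influences, and its constant grows only like a power of the logarithm of the dimension. We also remove the mixed moment assumption from the multidimensional de Jong theorem of D\"obler and Peccati: de Jong's conditions on the components suffice for joint normality. Finally, the constant in their one-dimensional bound is reduced from factorial to exponential growth in the order, and we show that the variance inequality behind that bound does require exponential growth.
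\end{abstract}

\maketitle

\section{Introduction, setting and main results}

\subsection{Overview}
Consider normalized, Hoeffding degenerate $U$-statistics of a fixed order. By a theorem of de Jong \cite{dJ}, they are asymptotically Gaussian once their fourth moments tend to $3$ and the largest influence of a single observation tends to $0$. D\"obler and Peccati \cite{DP} turned this into a Wasserstein bound, and proved a multidimensional version for smooth test functions. Three groups of results form the background of the present paper.

\begin{enumerate}[(a)]
\item \emph{Distances.} D\"obler \cite{Do} obtained the one-dimensional bound in the Kolmogorov distance. Fang and Koike \cite{FK1} obtained a multidimensional Wasserstein bound, with constants polynomial in the dimension $r$. Passing from there to convex sets costs a square root. Direct bounds for convex sets, again polynomial in $r$, are known for Wiener chaos \cite{NPY} and, in terms of higher moments of difference operators, for Poisson functionals \cite{SY}. The bounds of \cite{CYZ} concern statistics with a dominant linear part, which a degenerate statistic of order at least two does not have.

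\item \emph{Dimension.} For sums of independent vectors, the bounds of \cite{Be,Ra,FK2,CYZ} over convex sets carry a factor $r^{1/4}$, the order of the largest Gaussian perimeter of a convex set. Ling \cite{Li} and Zhilova \cite{Zhi} have very recently removed this factor for such sums.

\item \emph{Joint convergence.} On Wiener chaos, componentwise convergence to the Gaussian implies joint convergence \cite{PT}. Criteria involving only the components are also available for homogeneous sums \cite{NPR}, Poisson chaos \cite{DVZ} and Rademacher chaos \cite{Zh1}. For general degenerate $U$-statistics, \cite[Theorem 1.7]{DP} assumes in addition that the mixed fourth moments of components of equal order converge to their Gaussian values. These moments also enter the bound of \cite{FK1}.
\end{enumerate}

We make three contributions.

\begin{enumerate}[(1)]
\item The main one, Theorem \ref{t:main}, is a de Jong theorem in the convex distance, at the optimal rate and with dimensional factor $(\log 2r)^6$.
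\item Theorem \ref{t:marg} and Corollary \ref{c:PT} remove the mixed moment assumption.
\item Theorem \ref{t:one} deals with the growth of the constants in the order, a question raised in \cite[Remark 4.5]{DP}.
\end{enumerate}

\subsection{Main results, I: the univariate case}
Let $X=(X_1,\dots,X_n)$ have independent components with laws $\mu_1,\dots,\mu_n$ on arbitrary measurable spaces. Write $\E_i$ for integration over $X_i$, and put
\[
D_i=\mathrm{Id}-\E_i,\qquad N=D_1+\dots+D_n .
\]
The $D_i$ are commuting orthogonal projections on the square-integrable functions of $X$. The eigenspace $\Hc_d=\{F:NF=dF\}$ is the space of \emph{degenerate $U$-statistics of order $d$}, and $\Pi_d$ denotes the projection onto it. For scalar or vector valued $F$ we set
\[
\Inf_i(F)=\E|D_iF|^2,\qquad \rho(F)^2=\max_i\Inf_i(F),\qquad \I(F)=\sum_i\Inf_i(F)^2 .
\]
If $F\in\Hc_d$ has unit variance, then $\sum_i\Inf_i(F)=d$, so that $\I(F)\le d\rho(F)^2$. Throughout, $c$ and $C$ are positive absolute constants whose values may change.

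The univariate bounds of \cite{DP,Do} rest on the inequality \cite[Lemma 2.10]{DP}
\begin{equation}\label{e:key}
\sum_{0<m<2d}\E\bigl[(\Pi_m(W^2))^2\bigr]\le \E[W^4]-3+\kappa_d\,\rho(W)^2
\end{equation}
for $W\in\Hc_d\cap L^4$ of unit variance. The combinatorial formula given there yields a value of $\kappa_d$ larger than $(d-1)!$.

\begin{theorem}\label{t:one}
Inequality \eqref{e:key} holds with $\binom{2d}{d}\I(W)$ in place of $\kappa_d\,\rho(W)^2$. The smallest constant $\kappa_d^*$ for which \eqref{e:key} always holds satisfies
\[
c\,\frac{2^d}{\sqrt d}\le \kappa_d^*\le d\binom{2d}{d}.
\]
\end{theorem}

The proofs of \cite[Theorem 1.3]{DP} and \cite[Theorem 2.1]{Do} use $\kappa_d$ only through \eqref{e:key}. Both theorems therefore hold with $\kappa_d=d\binom{2d}{d}$. In particular, de Jong's theorem extends to growing orders as long as $\sqrt d\,4^d\rho^2\to0$.

\subsection{Main results, II: the multivariate case}
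Fix an integer $p\ge1$. We call $W=(W_1,\dots,W_r)^T$ \emph{admissible} if $W_k\in\Hc_{p_k}\cap L^4$ with $1\le p_k\le p$ for every $k$. Its covariance matrix $\V$ is block diagonal, with one block for each order. Let $Z\sim N_r(0,\V)$. Writing $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Hilbert--Schmidt norm of a matrix or tensor, define
\begin{align*}
\K(W)&=\E|W|^4-\E|Z|^4=\E|W|^4-(\Tr\V)^2-2\|\V\|^2,\\
\delta(W)^2&=\K(W)+4^p\,\I(W).
\end{align*}
The last expression is nonnegative, by \eqref{e:pos} below. The convex distance is
\[
\dc(W,Z)=\sup\bigl\{|\Prob(W\in A)-\Prob(Z\in A)|:\ A\subseteq\R^r\text{ convex and Borel}\bigr\}.
\]

\begin{theorem}\label{t:main}
If $W$ is admissible and $\V$ is invertible, then
\[
\dc(W,Z)\le C\,p^{5/2}(\log 2r)^6\,\|\V^{-1}\|_{\mathrm{op}}\,\delta(W).
\]
\end{theorem}

The quantity $\delta(W)$ is controlled by the components alone.

\begin{theorem}\label{t:marg}
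Let $W$ be admissible, with components of unit variance. Put $\delta_k=\delta(W_k)$, so that $\delta_k^2\le\E[W_k^4]-3+p\,4^p\rho(W_k)^2$. Then
\[
\delta(W)^2\le 3\Bigl(\sum_{k=1}^r\delta_k\Bigr)^2+2\sqrt2\sum_{(k,l):\,p_k<p_l}\delta_l .
\]
\end{theorem}

The next statement is \cite[Theorem 1.7]{DP} without its assumption (iv).

\begin{cor}\label{c:PT}
Let $W^{(m)}$, $m\ge1$, be admissible vectors of fixed dimension and fixed orders, with components of unit variance. Suppose that $\Cov(W^{(m)})\to\Sigma$, and that $\E[(W^{(m)}_k)^4]\to3$ and $\rho(W_k^{(m)})\to0$ for each $k$. Then $W^{(m)}$ converges in distribution to $N_r(0,\Sigma)$.
\end{cor}

Letting the influences vanish gives a fourth moment theorem on Wiener and Poisson chaos.

\begin{cor}\label{c:chaos}
Let $W\in L^4$ be a vector of $r$ multiple integrals of orders between $1$ and $p$, with respect to a Brownian motion or a compensated standard Poisson process on $\R_+$. If $\Cov(W)=I_r$, then
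\[
\dc(W,Z)\le Cp^{5/2}(\log2r)^6\bigl(\E|W|^4-\E|Z|^4\bigr)^{1/2}.
\]
\end{cor}

\begin{remark}
\begin{enumerate}[(a)]
\item The power of $\delta$ in Theorem \ref{t:main} is optimal. A normalized sum of $n$ independent signs has $\delta^2=2/n$ and an atom of mass at least $c/\sqrt n$.

\item The linear term in Theorem \ref{t:marg} is needed. With independent signs $x_i,y_i,z_i$ and $0<\epsilon<1/2$, take
\[
W_1=\frac1{\sqrt n}\sum_i x_i,\qquad
W_2=\epsilon\binom n2^{-1/2}\sum_{i<j}x_ix_j+\sqrt{\frac{1-\epsilon^2}{n}}\sum_iy_iz_i .
\]
As $n\to\infty$ we have $\delta_1\to0$ and $\delta_2^2\to12\epsilon^4$, while the set $[-1,1]\times(-\infty,0]$ shows that $\liminf\dc(W,Z)\ge c\epsilon$.

\item The ideal statement, for $\V=I_r$, would be $\dc(W,Z)\le C(|\K(W)|+\I(W))^{1/2}$. We neither prove nor disprove it. For $p=1$ the results of \cite{Li,Zhi}, which we do not use, have no logarithmic factor, and we claim nothing new in that case. The lower bound in Theorem \ref{t:one} concerns \eqref{e:key}. It does not exclude a better dependence on $p$ in Theorem \ref{t:main}.
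\end{enumerate}
\end{remark}

Section \ref{s:one} proves Theorem \ref{t:one}, and Section \ref{s:multi} proves the multidimensional statements. Four lemmas used there are proved in Section \ref{s:tech}.

\section{Proof of the one-dimensional theorem}\label{s:one}

In proving the three theorems we may assume that \emph{each $X_i$ takes finitely many values}. Indeed, conditioning on products of finite $\sigma$-fields commutes with every $D_i$, and approximates $W$ in $L^4$ by martingale convergence. All moments and influences involved are continuous in $L^4$. Moreover, the convex distance to the standard Gaussian law is lower semicontinuous under weak convergence.

\subsection{Products of degenerate $U$-statistics}
Choose an orthonormal basis $(e_{i,s})_s$ of the centered functions of $X_i$. The products of $d$ such functions with distinct $i$ form an orthonormal basis of $\Hc_d$. Replacing $e_{i,s}$ by an indeterminate $z_{i,s}$ turns $F\in\Hc_d$ into a homogeneous polynomial $\hat F$ of degree $d$.

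Write a homogeneous polynomial of degree $d$ as $P(z)=\langle f,z^{\otimes d}\rangle/\sqrt{d!}$ with $f$ a symmetric tensor, and put $\|P\|=\|f\|$. Then distinct monomials are orthogonal, and $F\mapsto\hat F$ is an isometry. If $P,P'$ have degree $d$ and tensors $f,f'$, and $Q,Q'$ have degree $e$ and tensors $g,g'$, then
\begin{equation}\label{e:prod}
\langle PQ,P'Q'\rangle=\sum_{m=0}^{d\wedge e}\binom dm\binom em\langle f\otimes_mg',\,f'\otimes_mg\rangle ,
\end{equation}
where $\otimes_m$ contracts $m$ indices. To see this, note that the tensor of $PQ$ is $\binom{d+e}{d}^{1/2}$ times the symmetrization of $f\otimes g$, and that $d!\,e!\binom dm\binom em$ permutations move exactly $m$ of the first $d$ indices among the last $e$. This classical identity underlies the fourth moment theorem of \cite{NP} and implies Bombieri's inequality \cite{BBEM}. With Vandermonde's identity it gives
\begin{equation}\label{e:upper}
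\|PQ\|^2\le\binom{d+e}{d}\|P\|^2\|Q\|^2 .
\end{equation}

Let $\pi$ be the orthogonal projection onto the span of the monomials that have degree at least two in some group $(z_{i,s})_s$. For $F\in\Hc_d$ and $G\in\Hc_e$, with $d,e\ge1$ and tensors $f,g$, define
\begin{gather*}
\K(F,G)=\E[F^2G^2]-\E[F^2]\E[G^2]-2\E[FG]^2,\qquad
R_F=\sum_{0<m<2d}\Pi_m(F^2),\\
\sa(F,G)=\sum_{0<m<d+e}\E\bigl[(\Pi_m(FG))^2\bigr],\qquad
\sbb(F,G)=\sum_{0<2m<d+e}\binom dm\binom em\|f\otimes_mg\|^2,
\end{gather*}
and $\scc(F,G)=\|\pi(\hat F\hat G)\|^2$.

\begin{lemma}\label{l:prod}
\begin{enumerate}[{\normalfont(i)}]
\item $\K(F,G)=(\sa+\sbb-\scc)(F,G)$, and
\[
\scc(F,G)\le\binom{d+e}{d}\sum_i\Inf_i(F)\Inf_i(G).
\]
\item If $d=e$, then
\[
\bigl|\K(F,G)-\E[R_FR_G]+\langle\pi(\hat F^2),\pi(\hat G^2)\rangle\bigr|\le\sbb(F,G)\le\sqrt{\sbb(F,F)\,\sbb(G,G)} .
\]
\item If $W_1,\dots,W_r\in\Hc_d$, then $\|\pi(\sum_k\hat W_k^2)\|^2\le\binom{2d}{d}\I(W)$.
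\end{enumerate}
\end{lemma}

\begin{proof}
The product of a basis element of $\Hc_d$ and one of $\Hc_e$ either is a basis element of $\Hc_{d+e}$ or depends on fewer than $d+e$ variables. Hence $\Pi_{d+e}(FG)$ corresponds to $(1-\pi)(\hat F\hat G)$, and
\[
\E[F^2G^2]=\E[FG]^2+\sa(F,G)+\|\hat F\hat G\|^2-\scc(F,G).
\]
By \eqref{e:prod}, $\|\hat F\hat G\|^2=\E[F^2]\E[G^2]+\E[FG]^2+\sbb(F,G)$. This proves the identity in (i).

The part of $\hat F\hat G$ of degree two in the $i$-th group is $\widehat{D_iF}\,\widehat{D_iG}$, and no higher degree occurs. Since monomials are orthogonal,
\[
\scc(F,G)\le\sum_i\|\widehat{D_iF}\,\widehat{D_iG}\|^2,\qquad
\Bigl\|\pi\Bigl(\sum_k\hat W_k^2\Bigr)\Bigr\|^2\le\sum_i\Bigl(\sum_k\|(\widehat{D_iW_k})^2\|\Bigr)^2 .
\]
Now \eqref{e:upper} completes (i) and gives (iii).

For (ii), decompose $F^2$ and $G^2$ instead of $FG$:
\[
\Cov(F^2,G^2)=\E[R_FR_G]+\langle\hat F^2,\hat G^2\rangle-\langle\pi(\hat F^2),\pi(\hat G^2)\rangle .
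\]
By \eqref{e:prod},
\[
\langle\hat F^2,\hat G^2\rangle-2\E[FG]^2=\sum_{0<m<d}\binom dm^2\langle f\otimes_mg,g\otimes_mf\rangle ,
\]
which is at most $\sbb(F,G)$ in absolute value. The second inequality follows from $\|f\otimes_mg\|^2=\langle f\otimes_{d-m}f,\,g\otimes_{d-m}g\rangle$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{t:one}}
The left side of \eqref{e:key} is $\sa(W,W)$. As $\sbb\ge0$, the first assertion and the upper bound follow from Lemma \ref{l:prod}(i).

A product of $d$ signs shows that $\kappa_d^*\ge2$, so for the lower bound we may take $d$ large. We use independent uniform signs. On polynomials in these signs, let $\odot$ be the commutative and associative product in which the square of each variable is $0$. For $F\in\Hc_d$ we have $F\odot F=\Pi_{2d}(F^2)$.

Let $k=\lfloor d/2\rfloor-1$ and $l=d-2-k$. For each $\alpha=1,\dots,m$ take signs $x_\alpha,y_\alpha,z_{\alpha,1},\dots,z_{\alpha,M}$. Let $e_{\alpha}^{j}$ be the $j$-th elementary symmetric polynomial in $z_{\alpha,1},\dots,z_{\alpha,M}$, normalized in $L^2$. Then $e_\alpha^k\odot e_\alpha^l=\lambda e_\alpha^{k+l}$, where
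\[
\lambda^2=\binom{k+l}{k}^2\frac{\binom M{k+l}}{\binom Mk\binom Ml}\longrightarrow\binom{k+l}{k}\qquad(M\to\infty).
\]
Fix $M$ such that $\lambda^2\ge c2^d/\sqrt d$, and take $m=\lfloor\lambda^2/20\rfloor$. Put $u_\alpha=x_\alpha e_\alpha^k$ and $v_\alpha=y_\alpha e_\alpha^l$. With $s_{\alpha\beta}=1$ for $\alpha\le\beta$ and $s_{\alpha\beta}=-1$ otherwise, let
\[
F=\frac1\lambda\sum_{\alpha,\beta}s_{\alpha\beta}\,u_\alpha\odot v_\beta
=\sum_\alpha x_\alpha y_\alpha e_\alpha^{k+l}+\frac1\lambda\sum_{\alpha\ne\beta}s_{\alpha\beta}u_\alpha v_\beta\in\Hc_d .
\]
Then $\E[F^2]\ge m$ and $\rho(F)^2\le1+2m/\lambda^2\le2$. Since $u_\alpha\odot u_\alpha=v_\alpha\odot v_\alpha=0$,
\[
F\odot F=\frac2{\lambda^2}\sum_{\alpha<\alpha',\ \beta<\beta'}(s_{\alpha\beta}s_{\alpha'\beta'}+s_{\alpha\beta'}s_{\alpha'\beta})\;u_\alpha\odot u_{\alpha'}\odot v_\beta\odot v_{\beta'} .
\]
The fourfold products are orthogonal and have norm $\lambda^j$, where $j=|\{\alpha,\alpha'\}\cap\{\beta,\beta'\}|$. For $j=2$ the coefficient vanishes. Therefore
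\[
\E[(F\odot F)^2]\le16\lambda^{-4}(m^3\lambda^2+m^4/4)\le m^2 .
\]
For $W=F/\E[F^2]^{1/2}$ this gives $\sa(W,W)\ge\E[W^4]-2$, whereas $\rho(W)^2\le2/m$. Hence $\kappa_d^*\ge m/2$. \qed

\section{Proof of the multidimensional theorems}\label{s:multi}

\subsection{Proof of Theorem \ref{t:marg}}
For $F,G$ of orders at most $p$, put
\[
\I(F,G)=\sum_i\Inf_i(F)\Inf_i(G),\qquad \delta(F,G)^2=\K(F,G)+4^p\I(F,G).
\]
Then $\delta(W)^2=\sum_{k,l}\delta(W_k,W_l)^2$. Since $\binom{2p}{p}\le4^p/2$, Lemma \ref{l:prod}(i) gives
\begin{equation}\label{e:pos}
\delta(F,G)^2\ge(\sa+\sbb)(F,G)+\tfrac12 4^p\I(F,G)\ge(\sa+\sbb+\scc)(F,G).
\end{equation}
In particular $4^p\I(W_k,W_l)\le 4^p\sqrt{\I(W_k)\I(W_l)}\le2\delta_k\delta_l$.

If $p_k=p_l$, then Lemma \ref{l:prod}(ii), the Cauchy--Schwarz inequality and \eqref{e:pos} yield
\[
\K(W_k,W_l)\le\sqrt{(\sa+\sbb+\scc)(W_k,W_k)\cdot(\sa+\sbb+\scc)(W_l,W_l)}\le\delta_k\delta_l .
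\]
This is the analogue of an estimate used in \cite{DVZ,Zh1}. If $p_k<p_l$, then
\[
\K(W_k,W_l)=\Cov(W_k^2,R_{W_l})\le\sqrt{2+\delta_k^2}\;\delta_l\le\sqrt2\,\delta_l+\delta_k\delta_l .
\]
Summing over $k$ and $l$ proves the theorem. \qed

\medskip

We record one more consequence of \eqref{e:pos}. If a matrix $B$ only combines components of equal order, then
\begin{equation}\label{e:lin}
\delta(BW)\le\|B\|_{\mathrm{op}}^2\,\delta(W).
\end{equation}
Equality holds for orthogonal $B$, by the definition of $\delta$. For diagonal $B$, use that each term $\delta(W_k,W_l)^2$ is nonnegative. The singular value decomposition gives the general case. Taking $B=\V^{-1/2}$ reduces Theorem \ref{t:main} to $\V=I_r$.

\subsection{The exchangeable pair}
As in \cite{DP}, we resample one coordinate. For $a=(i,y)$, let $X^a$ be $X$ with $X_i$ replaced by $y$, and let $\Delta_aF=F(X^a)-F(X)$. Let $\nu$ be the measure giving mass $\mu_i(\{y\})$ to $(i,y)$. Expanding the product, one finds
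\begin{equation}\label{e:gamma}
\Gamma(F,G):=\frac12\int\Delta_aF\,\Delta_aG\,d\nu(a)=\frac12\bigl(F\,NG+G\,NF-N(FG)\bigr).
\end{equation}
For an admissible $W$ put
\[
v_a=\Delta_aW,\qquad \Gamma(W)=\frac12\int v_av_a^T\,d\nu(a),\qquad \Lambda=\diag(p_1,\dots,p_r),\qquad \eta=p^{5/2}\delta(W).
\]
We omit the index $a$ under the integral sign when possible. Exchangeability means that, for every function $\Phi$,
\begin{equation}\label{e:rev}
\E\int\Phi(W,v)\,d\nu=\E\int\Phi(W+v,-v)\,d\nu .
\end{equation}
The following three lemmas hold for any covariance matrix $\V$. In them $\delta=\delta(W)$.

\begin{lemma}\label{l:mom}
We have $\E\Gamma(W)=\Lambda\V$, and
\[
\E\|\Gamma(W)-\Lambda\V\|^2\le p^2\delta^2,\qquad
\Var\bigl(\Tr\Gamma(W)\bigr)\le2p^3\delta^2,\qquad
\E\int|v|^4d\nu\le8p^2\delta^2 .
\]
\end{lemma}

\begin{lemma}\label{l:odd}
Let $\psi:\R^r\to\R^r$ be odd, with $|\psi(x)-\psi(y)|\le(|x|+|y|)|x-y|$. Then $\E|\int\psi(v)\,d\nu|^2\le C\eta^2$.
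\end{lemma}

The third lemma says that the part of $\Gamma(W)$ coming from the large jumps is concentrated as well.

\begin{lemma}\label{l:conc}
Let $u>0$ and $\phi(x)=|x|^2/(u^2+|x|^2)$. For an orthogonal projection $P$ of $\R^r$, let $Y=\int\phi(v)\,(Pv)(Pv)^Td\nu$. Then
\[
\E\|Y-\E Y\|^2\le C\bigl(\eta\,\|\E Y\|+\eta^2\bigr).
\]
\end{lemma}

\subsection{A smoothing adapted to the jumps}
From now on $\V=I_r$. Put $\dd=\dc(W,Z)$ and $\ell=1+\lfloor\log_2r\rfloor$. Let $Z,Z'$ be standard Gaussian vectors, independent of each other and of $X$.

We use two facts about the standard Gaussian measure $\gamma$ on $\R^m$. For convex $A$ and $s>0$,
\begin{equation}\label{e:ball}
\gamma\{x:\dist(x,\partial A)\le s\}\le Cm^{1/4}s .
\end{equation}
This is a standard form of Ball's theorem \cite{Ba}; see \cite{Be,Ra}. Next, let $G,G'$ be independent with law $\gamma$, and let $G_\theta=G\cos\theta+G'\sin\theta$ with $\theta\ge0$. Then
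\begin{equation}\label{e:ns}
\E|1_A(G)-1_A(G_\theta)|\le Cm^{1/4}\theta ;
\end{equation}
compare \cite{Le1}. To deduce this from \eqref{e:ball}, apply $\E|h(G_\theta)-h(G)|\le\theta\,\E|\nabla h(G)|$ to $h=(1-\dist(\cdot,A)/s)_+$ and let $s\to0$.

By \eqref{e:ball}, smoothing at scale $\epsilon$ in all directions costs $r^{1/4}\epsilon$. We avoid this by smoothing less in the directions in which $W$ has small jumps. Let
\[
M=\E\int|v|^2vv^Td\nu,\qquad M'=p\sum_{d=1}^pQ_dMQ_d ,
\]
where $Q_d$ projects onto the coordinates of order $d$. Then $0\le M\le M'$, the matrix $M'$ commutes with $\Lambda$, and $\Tr M'\le8\eta^2$ by Lemma \ref{l:mom}.

Choose a common orthonormal eigenbasis of $M'$ and $\Lambda$, ordered by decreasing eigenvalues of $M'$. The $j$-th eigenvalue is at most $8\eta^2/j$. For $0\le k<\ell$, let $P_k$ project onto the basis vectors with $2^k\le j<2^{k+1}$. The $P_k$ sum to $I_r$ and commute with $\Lambda$, and
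\begin{equation}\label{e:blocks}
\operatorname{rank}P_k\le2^k,\qquad \|P_kMP_k\|\le8\eta^22^{-k/2}.
\end{equation}
For $0<\epsilon\le1$ put
\[
s_k=2^{-k/4}\epsilon,\qquad \xi=\sum_ks_kP_kZ',\qquad \dd_\epsilon=\dc(W+\xi,Z+\xi).
\]

\begin{lemma}\label{l:smooth}
We have $\dd\le C\ell\,(\dd_\epsilon+\ell\epsilon)$.
\end{lemma}

\subsection{The Stein operator on smoothed indicators}
Write
\[
\mathcal Sf=\E\bigl[\Tr\nabla^2f(W)-\langle W,\nabla f(W)\rangle\bigr].
\]
As in \cite{Be,SY}, our estimate contains $\dd$ itself, which will be absorbed at the end.

\begin{prop}\label{p:stein}
Let $\sigma_0\ge\dots\ge\sigma_{\ell-1}=u>0$, and suppose that $\tau_k=2^{k/4}\sigma_k$ is nondecreasing in $k$. Put $S=\sum_k\sigma_kP_k$ and $w_k=\min(1,\tau_k+\dd)$. If $A$ is convex and $f(x)=\Prob(x+SZ'\in A)$, then
\[
|\mathcal Sf|\le\frac{C\ell^3}{u^2}\sum_{k=0}^{\ell-1}\Bigl(\frac{\eta^2w_k}{\tau_k^2}+\frac{\eta^{3/2}\sqrt{w_k}}{\tau_k}+\eta\sqrt{w_k}\Bigr).
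\]
\end{prop}

\begin{proof}
\emph{Step 1: the derivatives of $f$.} For $m\ge1$, Gaussian integration by parts gives
\[
S^{\otimes m}\nabla^mf(x)=\E[\mathrm{He}_m(Z')1_A(x+SZ')],
\]
where $\mathrm{He}_m$ is the Hermite tensor of order $m$. Let $P_{\ge k}=\sum_{l\ge k}P_l$. The orthogonal projections $\mathcal P_k=P_{\ge k}^{\otimes m}-P_{\ge k+1}^{\otimes m}$ sum to the identity. Put
\[
g_k=1_A(x+SZ')-\E\bigl[1_A(x+SZ')\,\big|\,(I_r-P_k)Z'\bigr],\qquad q_k(x)=\E|g_k|,\qquad \omega_k=q_k^{1-1/(2\ell)} .
\]
Every entry retained by $\mathcal P_k$ has an index in the $k$-th block, so
\[
\mathcal P_kS^{\otimes m}\nabla^mf(x)=\mathcal P_k\E[\mathrm{He}_m(Z')g_k].
\]
By Gaussian hypercontractivity \cite[Chapter 5]{Ja}, the projection of $g_k$ onto the $m$-th Wiener chaos has $L^2$ norm at most $(2\ell-1)^{m/2}$ times the $L^{2\ell/(2\ell-1)}$ norm of $g_k$. As $|g_k|\le1$, we get
\begin{equation}\label{e:der}
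\|\mathcal P_kS^{\otimes m}\nabla^mf(x)\|\le\sqrt{m!}\,(2\ell)^{m/2}\,\omega_k(x).
\end{equation}

We claim that
\begin{equation}\label{e:omega}
\E[\omega_k(W)^2]\le\E[\omega_k(W)]\le Cw_k .
\end{equation}
Let $Z''$ be obtained from $Z'$ by resampling $P_kZ'$. Then
\[
q_k(x)\le\E|1_A(x+SZ')-1_A(x+SZ'')|\le1 .
\]
For fixed $Z',Z''$, the integrand is the indicator of a symmetric difference of two convex sets. Replacing $x=W$ by $x=Z$ therefore changes its mean by at most $4\dd$. The vectors $Z+SZ'$ and $Z+SZ''$ agree outside the $k$-th block, and in that block they have correlation $1/(1+\sigma_k^2)$. Applying \eqref{e:ns} to the sections of $A$, with $\theta\le C\sigma_k$, we obtain $\E q_k(W)\le C(\tau_k+\dd)$.

Moreover, $q_k(x)\le2\Prob(\sigma_0|Z'|\ge\dist(x,\partial A))$, so that
\[
\sqrt{q_k(x)}\le C\min\bigl(1,\ r\sigma_0^2/\dist(x,\partial A)^2\bigr).
\]
By \eqref{e:ball}, $\Prob(\dist(W,\partial A)\le s)\le Cr^{1/4}s+2\dd$. Since $\sigma_0\le\tau_k$, it follows that $\E\sqrt{q_k(W)}\le Cr(\tau_k+\dd)$. H\"older's inequality gives
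\[
\E\omega_k(W)\le\bigl(\E q_k(W)\bigr)^{1-1/\ell}\bigl(\E\sqrt{q_k(W)}\bigr)^{1/\ell}.
\]
As $r^{1/\ell}\le2$ and $\omega_k\le1$, this proves \eqref{e:omega}.

\emph{Step 2: decomposition.} Put $\bar v=\Lambda^{-1}v$. By \eqref{e:gamma},
\[
\E\langle W,\nabla f(W)\rangle=\frac12\E\int\langle\bar v,\nabla f(W+v)-\nabla f(W)\rangle\,d\nu .
\]
Let $u_0=u/\sqrt{2\ell}$. Let $\chi(v)$ equal $1$ for $|v|\le u_0/2$, equal $0$ for $|v|\ge u_0$, and be affine in $|v|$ in between. Let
\[
R(x,v)=\nabla f(x+v)-\nabla f(x)-\tfrac12\bigl(\nabla^2f(x)+\nabla^2f(x+v)\bigr)v .
\]
Splitting the integral with $\chi$ and using \eqref{e:rev} on both parts, we obtain $\mathcal Sf=E_1+E_2+E_3-E_4$, where
\begin{align*}
E_1&=\E\langle I_r-\Lambda^{-1}\Gamma(W),\nabla^2f(W)\rangle,&
E_2&=\E\Bigl\langle\nabla f(W),\int(1-\chi)\bar v\,d\nu\Bigr\rangle,\\
E_3&=\frac12\E\int(1-\chi)\langle\bar v,\nabla^2f(W)v\rangle\,d\nu,&
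E_4&=\frac12\E\int\chi\,\langle\bar v,R(W,v)\rangle\,d\nu .
\end{align*}
This use of symmetry to cancel the third-order term is due to Fang and Koike \cite{FK1}. Since $f$ is entire,
\begin{equation}\label{e:series}
\langle\bar v,R(x,v)\rangle=\sum_{m\ge4}\Bigl(\frac1{(m-1)!}-\frac1{2(m-2)!}\Bigr)\langle\bar v\otimes v^{\otimes(m-1)},\nabla^mf(x)\rangle .
\end{equation}

\emph{Step 3: the terms $E_1$ and $E_2$.} By \eqref{e:der},
\[
|\nabla f|\le C\sqrt\ell\,u^{-1}\sum_k\omega_k,\qquad \|\nabla^2f\|\le C\ell u^{-2}\sum_k\omega_k .
\]
The map $v\mapsto(1-\chi(v))v$ is $3$-Lipschitz and vanishes for $|v|\le u_0/2$. Lemma \ref{l:odd} thus applies to $u_0/6$ times this map. Together with Lemma \ref{l:mom}, \eqref{e:omega} and the Cauchy--Schwarz inequality, this gives
\[
|E_1|+|E_2|\le C\ell u^{-2}\eta\sum_k\sqrt{w_k}.
\]

\emph{Step 4: the terms $E_3$ and $E_4$.} Let $\phi$ be as in Lemma \ref{l:conc}, and let $Y_l$ be the matrix of that lemma for $P=P_l$. Suppose that $m\ge2$ and that a weight $\vartheta\ge0$ satisfies $\vartheta(v)(|v|/u)^{m-2}\le L\phi(v)$ for some number $L$. Put $y_a=P_{\ge k}S^{-1}v_a$. Then $|y_a|\le|v_a|/u$, so
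\begin{align*}
\Bigl\|\int\vartheta(v_a)y_a^{\otimes m}d\nu\Bigr\|^2
&=\iint\vartheta(v_a)\vartheta(v_b)\langle y_a,y_b\rangle^m\,d\nu(a)d\nu(b)\\
&\le L^2\iint\phi(v_a)\phi(v_b)\langle y_a,y_b\rangle^2\,d\nu(a)d\nu(b)
\le L^2\Bigl(\sum_{l\ge k}\frac{\|Y_l\|}{\sigma_l^2}\Bigr)^2 .
\end{align*}
The last step is Minkowski's inequality, applied to $\langle y_a,y_b\rangle=\sum_{l\ge k}\sigma_l^{-2}\langle P_lv_a,P_lv_b\rangle$. The contraction $\Lambda^{-1}$ commutes with $S$ and with every $P_k$. Hence \eqref{e:der} gives
\[
\Bigl|\int\vartheta(v)\langle\bar v\otimes v^{\otimes(m-1)},\nabla^mf(W)\rangle\,d\nu\Bigr|
\le L\sqrt{m!}\,(2\ell)^{m/2}\sum_{k\le l}\frac{\omega_k(W)\|Y_l\|}{\sigma_l^2}.
\]
For $m=2$ and $\vartheta=1-\chi$ we can take $L=9\ell$. For $m\ge4$ and $\vartheta=\chi$ we can take $L=2(2\ell)^{2-m/2}$. As $\sum_m\sqrt{m!}/(m-2)!<\infty$, \eqref{e:series} yields
\[
|E_3|+|E_4|\le C\ell^2\sum_{k\le l}\sigma_l^{-2}\,\E\bigl[\omega_k(W)\|Y_l\|\bigr].
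\]
By \eqref{e:blocks}, $\|\E Y_l\|\le8\eta^22^{-l/2}u^{-2}$. For $k\le l$ we have $w_k\le w_l$, so Lemma \ref{l:conc} and \eqref{e:omega} give
\[
\E\bigl[\omega_k(W)\|Y_l\|\bigr]\le C\Bigl(\frac{\eta^2w_l}{2^{l/2}u^2}+\frac{\eta^{3/2}\sqrt{w_l}}{2^{l/4}u}+\eta\sqrt{w_l}\Bigr).
\]
Divide by $\sigma_l^2$, use $\sigma_l\ge u$, and sum over $k\le l$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $\eta\le\epsilon\le1$, let $A$ be convex, and put $h(x)=\Prob(x+\xi\in A)$. The Ornstein--Uhlenbeck interpolation reads
\[
\E h(Z)-\E h(W)=\int_0^\infty\mathcal Sf_t\,\frac{t\,dt}{1+t^2},\qquad f_t(x)=\E h\Bigl(\frac{x+tZ}{\sqrt{1+t^2}}\Bigr).
\]
Proposition \ref{p:stein} applies to $f_t$, with the set $\sqrt{1+t^2}\,A$ and
\[
\sigma_k^2=t^2+(1+t^2)s_k^2,\qquad \tau_k^2=2^{k/2}t^2+(1+t^2)\epsilon^2,\qquad u^2\ge t^2+s_{\ell-1}^2 .
\]
We have $\tau_k\ge\eta$ and $\sqrt{w_k}\le(\tau_k+\dd)/\sqrt{\tau_k}$. The $k$-th summand in the proposition is therefore at most
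\begin{equation}\label{e:summand}
2\Bigl(\frac\eta{\tau_k}\Bigr)^{3/2}(\tau_k+\dd)+\eta\min\Bigl(1,\frac{\tau_k+\dd}{\sqrt{\tau_k}}\Bigr).
\end{equation}
We integrate \eqref{e:summand} against the measure $t\,dt/(u^2(1+t^2))$.

The interval $t\le s_k$ has mass at most $C\ell$, and on it $\epsilon\le\tau_k\le2\epsilon$. It contributes at most $C\ell(\eta+\dd(\eta/\epsilon)^{3/2})$.

For $t\ge s_k$, substitute $y=2^{k/4}t\ge\epsilon$. Then $y\le\tau_k\le2y$, and the measure is at most $dy/(y(1+2^{-k/2}y^2))$. The first term of \eqref{e:summand} contributes at most $C(\eta+\dd(\eta/\epsilon)^{3/2})$. The second contributes at most $C(\eta+\dd\eta/\sqrt\epsilon)$ on $y\le1$, and at most $C\ell\eta$ on $y\ge1$.

Summing over $k$ gives a bound on $\dd_\epsilon$, and Lemma \ref{l:smooth} turns it into
\[
\dd\le C\bigl(\ell^6\eta+\ell^2\epsilon\bigr)+C\dd\Bigl(\ell^6\Bigl(\frac\eta\epsilon\Bigr)^{3/2}+\frac{\ell^5\eta}{\sqrt\epsilon}\Bigr).
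\]
Take $\epsilon=K\ell^4\eta$ with $K\ge1$. We may assume $K\ell^6\eta\le1$, since otherwise $\dd\le K\ell^6\eta$ trivially. Then $\eta\le\epsilon\le1$, and the inequality gives
\[
\dd\le CK\ell^6\eta+C\dd/K .
\]
Choosing for $K$ a large absolute constant, we conclude that $\dd\le C\ell^6\eta$. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:PT}]
By Theorem \ref{t:marg}, $\delta(W^{(m)})\to0$. The matrix $\Sigma$ is block diagonal. We can thus choose a matrix $B$ that only combines components of equal order, and whose rows form an orthonormal basis of the range of $\Sigma$. As $B\Sigma B^T$ is invertible, \eqref{e:lin} and Theorem \ref{t:main} show that $BW^{(m)}$ converges in distribution to $N(0,B\Sigma B^T)$. Finally, $W^{(m)}-B^TBW^{(m)}\to0$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:chaos}]
It suffices to approximate $W$ in $L^4$ by admissible vectors with $\I\to0$. Condition on the increments of the process over the dyadic intervals of length $2^{-m}$ in $[0,m]$. This replaces the kernels by their averages over the dyadic cubes in the corresponding power of $[0,m]$, and by zero elsewhere. The resulting martingale converges to $W$ in $L^4$; compare \cite{Zh2}.

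For such step kernels, subdivide the intervals into pieces of length $h$, and delete the small cubes in which an interval is repeated. The result is an admissible vector in the independent increments, with $\I=O(h)$. As $h\to0$ it converges in $L^2$. It stays bounded in $L^6$ by the diagram formula for moments, because the kernels are uniformly bounded and supported in a fixed bounded set. Hence it converges in $L^4$.
\end{proof}

\section{Proofs of the technical lemmas}\label{s:tech}

\begin{proof}[Proof of Lemma \ref{l:mom}]
We use the spectral argument of \cite{Le2,DP,DVZ}. By \eqref{e:gamma},
\begin{equation}\label{e:spec}
\Gamma(W_k,W_l)=\frac12\sum_{0\le m<p_k+p_l}(p_k+p_l-m)\,\Pi_m(W_kW_l).
\end{equation}
Put $\sa=\sum_{k,l}\sa(W_k,W_l)$. By \eqref{e:pos} we have $\sa\le\delta^2$. This gives the mean of $\Gamma(W)$ and the first inequality.

Suppose next that all components have the same order $d$, and let $R=\sum_kR_{W_k}$. Parts (ii) and (iii) of Lemma \ref{l:prod}, together with \eqref{e:pos}, give
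\begin{equation}\label{e:R}
\E[R^2]-\K(W)\le\sum_{k,l}\sbb(W_k,W_l)+\tfrac124^p\I(W)\le\delta^2-\sa .
\end{equation}
Since $\K(W)\le\delta^2$, \eqref{e:spec} yields $\Var(\Tr\Gamma(W))\le d^2\E[R^2]\le2d^2\delta^2$.

For the fourth moment, expand $|v_a|^4=|W(X^a)-W(X)|^4$ and apply the identity $\E\int F\,\Delta_aG\,d\nu=-\E[F\,NG]$ to each term. This gives
\begin{align*}
\E\int|v|^4d\nu
&=8d\,\E|W|^4-2\E\bigl[|W|^2N|W|^2\bigr]-4\sum_{k,l}\E\bigl[W_kW_l\,N(W_kW_l)\bigr]\\
&=4\E\bigl[|W|^2\Tr\Gamma(W)\bigr]+8\E\langle W,\Gamma(W)W\rangle-4d\,\E|W|^4 .
\end{align*}
By \eqref{e:spec}, the first two expectations in the last line are at most $d((\Tr\V)^2+\E[R^2])$ and $d(\|\V\|^2+\sa)$, respectively. So \eqref{e:R} implies
\[
\E\int|v|^4d\nu\le4d\bigl(\E[R^2]+2\sa-\K(W)\bigr)\le8d\,\delta^2 .
\]

In general, split $W$ into the subvectors $W^{[d]}$ of components of order $d$. By \eqref{e:pos}, $\sum_d\delta(W^{[d]})^2\le\delta^2$. The last two inequalities of the lemma follow from the triangle and Cauchy--Schwarz inequalities, since $\sum_{d\le p}d^2\le p^3$ and $\sum_{d\le p}d\le p^2$.
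\end{proof}

\begin{proof}[Proof of Lemma \ref{l:odd}]
This is a vector form of the main estimate in \cite{Do}. Put $\zeta_i=\int\psi(v_{(i,y)})\mu_i(dy)$. As $\psi$ is odd, $\E_i\zeta_i=0$. Hence $\E\langle\zeta_i,\zeta_j\rangle=\E\langle D_j\zeta_i,D_i\zeta_j\rangle$, and
\[
\E\Bigl|\sum_i\zeta_i\Bigr|^2\le\sum_{i,j}\E|D_j\zeta_i|^2 .
\]
Fix $i$ and add an independent variable $X_{n+1}$ with law $\mu_i$. The vector
\[
F=v_{(i,X_{n+1})}=(D_iW)(X^{(i,X_{n+1})})-D_iW
\]
is admissible in $n+1$ variables, with the same orders as $W$, and $\zeta_i=\E_{n+1}\psi(F)$. By Jensen's inequality and exchangeability,
\[
\sum_j\E|D_j\zeta_i|^2\le\frac12\E\int|\Delta_a\psi(F)|^2d\nu\le4\E\bigl[|F|^2\Tr\Gamma(F)\bigr].
\]
Now $\Tr\Gamma(F)=\langle F,\Lambda F\rangle-\frac12N|F|^2$, and $N$ is a nonnegative operator. The right side is therefore at most $4p\,\E|F|^4$. Sum over $i$ and apply Lemma \ref{l:mom}.
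\end{proof}

\begin{proof}[Proof of Lemma \ref{l:conc}]
The argument is a second-order Poincar\'e estimate in the spirit of \cite{Ch}. We control the second differences of $W$ by applying Lemma \ref{l:mom} to its first differences.

\emph{Step 1: second differences.} Let $T$ be the vector that lists the components of all the vectors
\[
U_{i,y}=\sqrt{\mu_i(\{y\})}\,(D_iW)(X^{(i,y)})\qquad\text{and}\qquad V_i=D_iW .
\]
These components lie in $\Hc_{p_k-1}$ and $\Hc_{p_k}$, respectively. Deleting those of order $0$, which are constants, leaves an admissible vector $T^\circ$. We have $|T|^2=2\Tr\Gamma(W)$ and
\[
\Inf_j(T)\le2\sum_i\E|D_iD_jW|^2\le2p\Inf_j(W).
\]
By \eqref{e:pos}, $4^p\I(W)\le2\delta^2$. Hence Lemma \ref{l:mom} gives
\[
\delta(T^\circ)^2+2\|\Cov(T^\circ)\|^2=\Var(|T|^2)+4^p\I(T)\le16p^3\delta^2 .
\]
Applying Lemma \ref{l:mom} to $T^\circ$, we obtain
\begin{equation}\label{e:T}
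\E\|\Gamma(T)\|^2+\E\int|\Delta_cT|^4d\nu(c)\le C\eta^2 .
\end{equation}

The family $(v_a)_a\in L^2(\nu;\R^r)$ equals $JT$ for a fixed linear map $J$ of operator norm at most $\sqrt2$. Let $\tilde H:L^2(\nu)\to L^2(\nu;\R^r)$ be the operator with kernel $(a,c)\mapsto\Delta_cv_a$. Then $\tilde H\tilde H^*=2J\Gamma(T)J^*$.

Put $h_{ac}=\Delta_cv_a$ if $a$ and $c$ refer to different coordinates of $X$, and $h_{ac}=0$ otherwise. Then $h_{ac}=h_{ca}$. Let $H$ be the operator with this kernel. It arises from $\tilde H$ by deleting the diagonal blocks, which at most doubles the Schatten $4$-norm. With $\beta=\|HH^*\|=\|H^*H\|$, \eqref{e:T} therefore gives
\begin{equation}\label{e:H}
\E[\beta^2]+\E\int\Bigl(\int|h_{ac}|^2d\nu(a)\Bigr)^2d\nu(c)\le C\eta^2 .
\end{equation}
The kernel of $HH^*$ is $G_{ab}=\int h_{ac}h_{bc}^T\,d\nu(c)$. By the symmetry of $h$, the kernel of $H^*H$ is $\Tr G_{ab}$. Thus both $\|G_{ab}\|$ and $\Tr G_{ab}$ have norm $\beta$ in $L^2(\nu\otimes\nu)$.

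\emph{Step 2: the Efron--Stein inequality.} We have
\[
\E\|Y-\E Y\|^2\le\frac12\E\int\|\Delta_cY\|^2d\nu(c).
\]
Write $\phi_a=\phi(v_a)$, $\phi_a'=\nabla\phi(v_a)$ and $y_a=Pv_a$. The second derivative of $x\mapsto\phi(x)(Px)(Px)^T$ along any unit vector has Hilbert--Schmidt norm at most $C$. By Taylor's formula,
\[
\Delta_cY=A_c+A_c^T+B_c+O_c,
\]
where
\[
A_c=\int\phi_a(Ph_{ac})y_a^T\,d\nu(a),\qquad B_c=\int\langle\phi_a',h_{ac}\rangle\,y_ay_a^T\,d\nu(a),
\]
and, for $c=(j,z)$,
\[
\|O_c\|\le C\int|h_{ac}|^2d\nu(a)+C|v_c|^2+C\int|v_{(j,y)}|^2\mu_j(dy).
\]
The last two terms account for the indices $a=(j,y)$, for which $v_a(X^c)=v_a-v_c$. By \eqref{e:H} and Lemma \ref{l:mom}, $\E\int\|O_c\|^2d\nu(c)\le C\eta^2$.

In the following, double integrals are with respect to $d\nu(a)d\nu(b)$. We have
\[
\|Y\|^2=\iint\phi_a\phi_b\langle y_a,y_b\rangle^2,\qquad 0\le\phi_a\le1,\qquad |y_a||\phi_a'|\le2\phi_a .
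\]
The Cauchy--Schwarz inequality then gives
\begin{align*}
\int\|A_c\|^2d\nu(c)&\le\iint\phi_a\phi_b\langle y_a,y_b\rangle\Tr G_{ab}\le\beta\|Y\|,\\
\int\|B_c\|^2d\nu(c)&=\iint\langle y_a,y_b\rangle^2\langle\phi_a',G_{ab}\phi_b'\rangle\le4\beta\|Y\| .
\end{align*}
So $\mathcal V=\E\|Y-\E Y\|^2$ satisfies $\mathcal V\le C\eta(\|\E Y\|+\sqrt{\mathcal V})+C\eta^2$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:smooth}]
It suffices to consider nonempty closed convex sets $A$. Let $S_0=\sum_ks_kP_k$, so that $\xi=S_0Z'$. Let $\mathcal E$ be the unit ball of the norm $|S_0^{-1}x|$, and let $g(x)$ be the distance from $x$ to $A$ in this norm. The function $g$ is convex. For $a>0$ put
\[
A^a=\{g\le a\},\qquad A^{-a}=\{x:x+a\mathcal E\subseteq A\}.
\]
The ellipsoid $\mathcal E$ is contained in the sum of the balls of radius $s_k$ in the ranges of the $P_k$. Enlarging or shrinking $A$ one block at a time, and applying \eqref{e:ball} to sections, we find
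\begin{equation}\label{e:shell}
\gamma(A^a\setminus A^{-a})\le Ca\ell\epsilon,\qquad \Prob(W\in A^a\setminus A^{-a})\le Ca\ell\epsilon+2\dd .
\end{equation}

By Pinsker's inequality, the laws of $Z+\xi$ and $Z+2\xi$ are within $C\|S_0^2\|\le C\ell\epsilon$ of $\gamma$ in total variation. Also, $2\xi$ has the law of $\xi$ plus an independent vector. Hence, for every convex $A'$,
\begin{equation}\label{e:d1}
|\Prob(W+j\xi\in A')-\gamma(A')|\le\dd':=\dd_\epsilon+C\ell\epsilon,\qquad j=1,2 .
\end{equation}

Put $g_j=g(W+j\xi)$ for $j=0,1,2$. Outside $A$, the function $g$ is differentiable and $|S_0\nabla g|=1$. On $\{W\notin A\}$ put $G=-\langle\nabla g(W),\xi\rangle$, and on $\{W\in A\}$ let $G$ be the first coordinate of $Z'$. Then $G$ is standard normal and independent of $W$. Let $K\ge1$ be a constant to be chosen.

\emph{Lower bound.} If $W\notin A$ and $W+\xi\in A^{-K}$, then by convexity
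\[
0=g(W+\xi+y)\ge g_0-G+\langle\nabla g(W),y\rangle\qquad\text{for all }y\in K\mathcal E .
\]
Thus $G\ge K+g_0$. By \eqref{e:shell}, this event has probability at most
\[
\E\bigl[1_{\{G\ge K\}}(CG\ell\epsilon+2\dd)\bigr]\le C\ell\epsilon+2\dd/K .
\]
Applying \eqref{e:d1} to $A^{-K}$, we obtain
\[
\Prob(W\in A)\ge\gamma(A)-\dd'-CK\ell\epsilon-2\dd/K .
\]

\emph{Upper bound.} We start from
\begin{equation}\label{e:three}
\Prob(W\in A)\le\Prob(g_1\le K)+\Prob(g_0=0,\,g_1>Kr)+\Prob(g_0=0,\,K<g_1\le Kr).
\end{equation}
The first term is at most $\gamma(A)+\dd'+CK\ell\epsilon$. The second event forces $|Z'|>Kr$ and $W\in A\setminus A^{-|Z'|}$. By \eqref{e:shell} and $\E|Z'|^2=r$, its probability is at most $C\ell\epsilon+2\dd/K$.

On the third event, convexity gives $g_2\ge2g_1$. Its probability is therefore at most
\[
\frac1{\log2}\int_K^{2Kr}\Prob(g_1\le a<g_2)\frac{da}a
\le\frac1{\log2}\int_K^{2Kr}\bigl(\Prob(g_2\le a<g_1)+2\dd'\bigr)\frac{da}a ,
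\]
where we applied \eqref{e:d1} to $A^a$. If $g_2<g_1$, then convexity gives $g_0>0$ and $g_1-g_2\le g_0-g_1\le G$. So, for $\alpha\ge1$,
\[
\int_\alpha^{2\alpha}1_{\{g_2\le a<g_1\}}\frac{da}a\le\frac{G_+}\alpha\,1_{\{0<g_0\le2\alpha+2G\}} .
\]
By \eqref{e:shell}, the right side has mean at most $C(\ell\epsilon+\dd/\alpha)$. Summing over $\alpha=2^jK$, $0\le j\le\ell$, we see that the third term in \eqref{e:three} is at most $C\ell(\dd'+\ell\epsilon)+C\dd/K$.

Taking the supremum over $A$ in both bounds gives
\[
\dd\le C\ell\,\dd_\epsilon+CK\ell^2\epsilon+C\dd/K .
\]
The lemma follows on choosing for $K$ a large absolute constant.
\end{proof}

\end{document}
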